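\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb T^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Sharp H\"older exponents]{Sharp H\"older exponents for conjugacies to Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<r\le\infty$. We prove that a $C^r$ diffeomorphism of the 2-torus which is conjugate to an Anosov diffeomorphism is Anosov once the product of the H\"older exponents of the conjugacy and its inverse exceeds $1/\min\{r,3\}$. We also construct examples showing that this constant cannot be lowered. Thus T.~Fisher's constant $1/2$ for $C^{1+Lip}$ maps is sharp, and the sharp constant for $C^\infty$ maps of the 2-torus is $1/3$.
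\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be an Anosov diffeomorphism and let $\alpha,\beta\in(0,1]$. We say that a diffeomorphism $f$ is \emph{$(\alpha,\beta)$-conjugate} to $g$ if
$$
h\circ f=g\circ h
$$
for an $\alpha$-H\"older homeomorphism $h$ with $\beta$-H\"older inverse.

A.~Katok asked whether such an $f$ must be Anosov. Fisher~\cite{F} proved that it must if $f$ is $C^{1+Lip}$ and $\alpha\beta>1/2$; we quote his theorem in the form given in~\cite{G}. Tikhomirov~\cite{T} generalized it by showing that, for $C^2$ maps, H\"older shadowing with an exponent above $1/2$ implies structural stability.

In general the answer is no. Gogolev~\cite{G} found a $C^{1+Lip}$ diffeomorphism of $\T$ which has a heteroclinic tangency and is $(1/2-\delta,\,1/4-\delta)$-conjugate to a hyperbolic automorphism, with $\delta$ as small as one wishes. His method gives $C^r$ examples for $r<3$, with $\beta\to0$ as $r\to3$. So for $C^{1+Lip}$ maps these results leave open the products between $1/8$ and $1/2$, and the gap grows with the smoothness.

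\begin{question}
How large can $\alpha\beta$ be if $f$ is $C^r$ and is not Anosov?
\end{question}

We answer this question on $\T$ for every $r$. Throughout the paper
$$
1<r\le\infty,\qquad q=\min\{r,3\}.
$$
If $r$ is an integer, our examples are $C^r$ in the usual sense, while Theorems~\ref{positive} and~\ref{curve} need only $C^{r-1+Lip}$.

\begin{theorem}\label{main}
Suppose that $\alpha,\beta\in(0,1)$ and
\begin{equation}\label{region}
\beta(\alpha+q-1)<1.
\end{equation}
Then there is a $C^r$ diffeomorphism $f$ of $\T$ which has a heteroclinic tangency, hence is not Anosov, and is $(\alpha,\beta)$-conjugate to a $C^\infty$ Anosov diffeomorphism $g$. If also $\alpha\beta<(3-q)/(1+q)$, then $g$ can be taken to be any $L\in SL(2,\mathbb Z)$ of trace at least $4$.
\end{theorem}

\begin{theorem}\label{positive}
Let $f$ be a $C^r$ diffeomorphism of $\T$ which is $(\alpha,\beta)$-conjugate to an Anosov diffeomorphism. If $\alpha\beta>1/q$, then $f$ is Anosov.
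\end{theorem}

Letting $\alpha\to1$ in Theorem~\ref{main}, we see that the two bounds meet.

\begin{cor}
Over all non-Anosov $C^r$ diffeomorphisms of $\T$ that are $(\alpha,\beta)$-conjugate to an Anosov diffeomorphism, the supremum of $\alpha\beta$ is $1/\min\{r,3\}$. It equals $1/2$ for $C^{1+Lip}$ and $C^2$ maps, and $1/3$ for $C^\infty$ maps.
\end{cor}

In the setting of~\cite{G}, where $f$ is $C^{1+Lip}$ and $g$ is linear, Theorem~\ref{main} gives the pair $(1/2,\,2/3-\delta)$. No heteroclinic tangency allows more than $2/3$ here. In fact, for $r\le2$ the whole region~(\ref{region}) is optimal for such examples, up to its boundary.

\begin{theorem}\label{curve}
Let $r\le2$, and let $f$ be a $C^r$ diffeomorphism of $\T$ which is $(\alpha,\beta)$-conjugate to a $C^2$ Anosov diffeomorphism. If $f$ has a homoclinic or heteroclinic tangency associated with periodic points, then $\beta(\alpha+r-1)\le1$.
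\end{theorem}

\begin{remark}
Products with hyperbolic automorphisms give examples with the same exponents on $\mathbb T^d$, $d\ge4$, so Fisher's constant is sharp there too. We do not decide the case $\alpha\beta=1/q$, nor whether Theorem~\ref{positive} with $r>2$ holds in higher dimensions.
\end{remark}

In Section 2 we create a tangency by the local twist used in~\cite{G}. This bifurcation was studied by Enrich~\cite{E} and by Bonatti, D\'iaz and Vuillemin~\cite{BDV}, who already imposed conditions on the determinants at the two saddles. We make these determinants so extreme that the hyperbolicity lost in a complete passage near the tangency is negligible. In Section 3 we prove Theorem~\ref{main} by estimating differences of orbits.

Section 4 contains the proof of Theorem~\ref{positive}. For $r\le2$ this theorem is essentially Fisher's, and the new case is $r>2$. A non-Anosov map need not come with a tangency of periodic points. We use instead a critical point in the spirit of Pujals and Rodriguez Hertz~\cite{PRH} (see also~\cite{CP}), together with a growth estimate of Kalinin~\cite{K}. Theorem~\ref{curve} is proved in the last section. Standard facts on Anosov diffeomorphisms can be found in~\cite{KH}.

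\section{Creating a heteroclinic tangency}

Let $L\in SL(2,\mathbb Z)$ have trace at least $4$. It has eigenvalues $e^{\pm a_0}$, $a_0>0$, and two distinct fixed points $P$ and $Q$. We use linear coordinates $(x,y)$ in which $L=\diag(e^{a_0},e^{-a_0})$, and measure vectors and distances by the maximum norm $|\cdot|$. The difference of two nearby points is regarded as a vector. A vector $(x,y)$ is \emph{horizontal} if $|y|\le|x|$ and \emph{vertical} if $|x|\le|y|$.

We begin with the parameters. There are $\kappa>1$ and $b_0\ge a_0$ such that
$$
\kappa\beta<1,\qquad \beta(\alpha+\kappa(q-1))<1,\qquad \alpha(a_0+b_0)<\kappa(b_0-(q-2)a_0).
$$
Indeed, by~(\ref{region}) it is enough to take $\kappa$ close to $1$ and $b_0$ large. If $\alpha\beta<(3-q)/(1+q)$, we take instead $b_0=a_0$ and $\kappa$ slightly above $\max\{1,2\alpha/(3-q)\}$. Since the inequalities are strict, there are $\alpha_1\in(\alpha,1)$, $\beta_1>\beta$ and $p$ with
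\begin{equation}\label{param}
\kappa\beta_1<1,\quad \beta_1(\alpha_1+\kappa(p-1))<1,\quad \alpha_1(a_0+b_0)<\kappa(b_0-(p-2)a_0),
\end{equation}
where $r<p<3$ if $r<3$, and $p=3$ otherwise. The number $p$ will be the order of the tangency. Put $a=a_0/\alpha_1$ and $b=b_0/\alpha_1$, and fix $\nu\in(1,\kappa)$ with
$$
\nu^3\alpha\le\alpha_1,\qquad \nu\beta\le\beta_1.
$$

Next we change the eigenvalues at $P$ and $Q$. Given $\delta>0$, any neighborhood of the origin supports a smooth function $t$ with values in $[0,1]$ which equals $1$ near the origin and satisfies $|z|\,\|Dt(z)\|\le\delta$. A slowly varying function of $\log(x^2+y^2)$ will do. If $\psi^u$ and $\psi^s$ are fixed affine functions of $t$, then the map $z\mapsto\diag(e^{\psi^u(z)},e^{-\psi^s(z)})z$ has derivative
\begin{equation}\label{diagonal}
\diag(e^{\psi^u},e^{-\psi^s})+O(\delta).
\end{equation}

We use this interpolation twice. First we modify $L$ near $P$ and $Q$ to get a $C^\infty$ map $g$ whose derivative has the form~(\ref{diagonal}) with smooth rates $\psi^u,\psi^s\colon\T\to[a_0,b_0]$. Near $P$ it is linear with $(\psi^u,\psi^s)=(a_0,b_0)$, and near $Q$ it is linear with $(\psi^u,\psi^s)=(b_0,a_0)$. If $b_0=a_0$, then $g=L$. Then we modify $g$ inside these linear regions to get a $C^\infty$ map $F$ which is linear with rates $(a,b)$ near $P$ and $(b,a)$ near $Q$. Its derivative has the form~(\ref{diagonal}) with rates in $[\psi^u,\psi^u/\alpha_1]$ and $[\psi^s,\psi^s/\alpha_1]$. From now on $\psi^u$ and $\psi^s$ denote the rates of $g$.

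For small $\delta$ both maps are local diffeomorphisms homotopic to $L$, hence diffeomorphisms. They are Anosov by the cone criterion. Moreover, averaging the derivative over a segment shows that, for small $\delta$, there is $\omega>0$ with the following properties. Let $G\in\{g,F\}$, let $w,w'$ be within $3\omega$ of a point $z$, and put $\Delta=w'-w$ and $\Delta'=Gw'-Gw$.
\begin{itemize}
\item[(E1)] If $\Delta$ is horizontal, so is $\Delta'$, and $|\Delta'|\ge e^{\psi^u(z)/\nu}|\Delta|$. If $\Delta'$ is vertical, so is $\Delta$, and $|\Delta|\ge e^{\psi^s(z)/\nu}|\Delta'|$.
\item[(E2)] We have $e^{-\nu\psi^s(z)/\alpha_1}|\Delta|\le|\Delta'|\le e^{\nu\psi^u(z)/\alpha_1}|\Delta|$. For $G=g$ this holds with $1$ in place of $\alpha_1$.
\end{itemize}
The number $\omega$ depends on the moduli of continuity of $\psi^u$ and $\psi^s$, but not on the support of the second modification.

Walters~\cite{W} proved that if $G$ is Anosov and $\omega'>0$, then every homeomorphism $\tilde G$ sufficiently $C^0$ close to $G$ admits a continuous surjection $H$ with $H\circ\tilde G=G\circ H$ and $d(H,id)<\omega'$. Taking the support of the second modification small, we obtain a surjection $h_0$ with
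$$
h_0\circ F=g\circ h_0,\qquad d(h_0,id)<\omega/2.
$$
By (E1), distinct $F$-orbits cannot stay $\omega$-close at all times. Hence $h_0$ is a homeomorphism. The maps $g$ and $F$ are now fixed.

We turn to the twist. On a Euclidean plane with coordinates $(\xi,\zeta)$ let $\rho=\sqrt{\xi^2+\zeta^2}$. Take a nonincreasing function $\gamma(\rho)$, smooth for $\rho>0$, such that
$$
\gamma(\rho)=\frac\pi2-\rho^{p-1}\ \text{ near }0,\qquad \gamma(\rho)=0\ \text{ for }\rho\ge1,\qquad \rho|\gamma'(\rho)|\le1.
$$
It exists because $\int_0^1d\rho/\rho=\infty$. Define
$$
\Phi=(\Phi_1,\Phi_2)=(\xi\cos\gamma+\zeta\sin\gamma,\ -\xi\sin\gamma+\zeta\cos\gamma).
$$
This diffeomorphism preserves $\rho$ and area. It is $C^\infty$ if $p=3$. If $p<3$, the $m$-th derivatives of its nonlinear part are $O(\rho^{p-m})$ near the origin, so it is $C^r$.

\begin{lemma}\label{twist}
Let $w=(\xi,\zeta)$, $w'=(\xi',\zeta')$ and $\varrho=\max\{\rho(w),\rho(w')\}$. Then
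$$
\Phi_1(w')-\Phi_1(w)=A(\xi'-\xi)+A'(\zeta'-\zeta),\qquad A\ge c\min\{1,\varrho\}^{p-1},\quad |A'|\le C,
$$
where $c,C>0$ are constants. The same holds for the second component of $\Phi^{-1}$, with $\xi$ and $\zeta$ exchanged.
\end{lemma}

\begin{proof}
In polar coordinates $(\rho,\varphi)$,
$$
\partial_\xi\Phi_1=\cos\gamma+\frac{\rho|\gamma'|}2\bigl(\sin\gamma+\sin(\gamma-2\varphi)\bigr)\ge\cos\gamma-\frac{1-\sin\gamma}2\ge\frac{\cos\gamma}2.
$$
This is at least $c\min\{1,\rho\}^{p-1}$. Now average $D\Phi_1$ over the segment $[w,w']$, noting that $\rho\ge\varrho/2$ on a quarter of it. Since $\det D\Phi=1$, the lower right entry of $(D\Phi)^{-1}$ equals $\partial_\xi\Phi_1$, which gives the last claim.
\end{proof}

Pick $R\in W^s_F(P)\cap W^u_F(Q)$. Let $V_P$ and $V_Q$ be disjoint closed squares of radius $\sigma$ about $P$ and $Q$ on which $F^{\pm1}$ are linear. We take them so small that $V_P$ misses $\{F^{-i}R\}_{i\ge0}$ and $V_Q$ misses $\{F^iR\}_{i\ge0}$. Fix $N$ such that $F^NR$ lies on the stable axis in the interior of $V_P$, and $F^{-N}R$ lies on the unstable axis in the interior of $V_Q$. With $x$ centered at $P$ and $y$ centered at $Q$, the functions
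$$
\xi=x\circ F^N,\qquad \zeta=y\circ F^{-N}
$$
form a chart centered at $R$, by transversality of the invariant manifolds of $F$. Let $\Omega$ be a round disc about $R$ in this chart. If it is small, then $F^N\Omega\subset V_P$, $F^{-N}\Omega\subset V_Q$, and the sets
$$
\Omega,\qquad \mathcal U=V_P\cup\bigcup_{i=1}^NF^i\Omega,\qquad \mathcal V=V_Q\cup\bigcup_{i=1}^NF^{-i}\Omega
$$
are pairwise disjoint.

Let $B\subset\Omega$ be the disc of radius $\eps$ about $R$. Put $\Phi_\eps(w)=\eps\Phi(w/\eps)$ on $B$ and $\Phi_\eps=id$ elsewhere. The maps $\Phi_\eps^{\pm1}$ have a Lipschitz constant $C_0$ independent of $\eps$. Our diffeomorphism is
$$
f=\Phi_\eps\circ F.
$$
In $\Omega$, the curve $\{\xi=0\}$ lies in $W_f^s(P)$ and the curve $\Phi_\eps\{\zeta=0\}$ lies in $W^u_f(Q)$. They are tangent at $R$ because $\gamma(0)=\pi/2$.

It remains to choose $\eps$. In the next section we fix a small $\eta\in(0,\omega)$, independently of $\eps$. We then take $\eps\le\eta$ so small that the theorem of Walters gives a surjection $h_1$ with $h_1\circ f=F\circ h_1$ and $d(h_1,id)<\eta/3$. The surjection $h=h_0\circ h_1$ satisfies
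$$
h\circ f=g\circ h,\qquad d(h,id)<\omega.
$$

\section{H\"older exponents of the conjugacy}

Theorem~\ref{main} is a consequence of two statements.

\begin{step}
The map $h$ is $\alpha$-H\"older.
\end{step}

\begin{step}
The map $h$ is injective and its inverse is $\beta$-H\"older.
\end{step}

For distinct points $z,z'$ we write $z_n=f^nz$, $z_n'=f^nz'$ and
$$
\Delta_n=z_n'-z_n,\qquad D_n=d(hz_n,hz_n'),\qquad S(i,j)=\sum_{i\le n<j}\psi^u(z_n).
$$
When $z_n$ and $z_n'$ are far apart, $|\Delta_n|$ means their distance. The construction is symmetric under time reversal: $f^{-1}$ is conjugate by $\Phi_\eps$ to $\Phi_\eps^{-1}\circ F^{-1}$, and one exchanges $P$ with $Q$, $x$ with $y$, $\xi$ with $\zeta$, and $\psi^u$ with $\psi^s$. So each estimate below has a reversed version with the same proof. Until the end of Lemma~\ref{passage}, the constants $c,C$ and those implicit in $\asymp$ do not depend on $\eta$, $\eps$ or the orbits.

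Call $n$ a \emph{visit} if $|\Delta_n|\le\eta$ and at least one of $z_n,z_n'$ lies in $B$. For small $\eta$ both points then lie in $\Omega$. To a visit we attach the numbers
$$
\ell=|\Delta_n|,\qquad \varrho=\max\{\rho(z_n),\rho(z_n')\},\qquad k=\lfloor a^{-1}\log(\sigma/\varrho)\rfloor,
$$
and the \emph{window} $[n-k,n+k]$. We have $c\ell\le\varrho\le C\eta$ and $e^{-ak}\asymp\varrho$. In particular $k\to\infty$ uniformly as $\eta\to0$, and we may assume that $k>N$ and $\varrho<1$.

By the choice of $k$, both orbits are in $\mathcal U$ at times $n+1,\dots,n+k$, and in $V_P$ at times $n+N,\dots,n+k$. Since $\Phi_\eps$ preserves $\rho$, they are likewise in $\mathcal V$ at times $n-k,\dots,n-1$, and in $V_Q$ at times $n-k,\dots,n-N$. It follows that the windows of different visits are disjoint, and that
\begin{equation}\label{sums}
S(n-j,n)\le b_0j,\qquad S(n+j,n+k)\le a_0(k-j)+C\qquad(0\le j\le k).
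\end{equation}

\begin{lemma}\label{passage}
Let $\eta$ be small enough, let $n$ be a visit, and suppose that $\Delta_{n-k}$ is horizontal. Then, for $0\le j\le k$,
\begin{itemize}
\item[(a)] $|\Delta_{n-j}|\asymp e^{-bj}\ell$;
\item[(b)] $\Delta_{n+k}$ is horizontal and $|\Delta_{n+k}|\ge c\,\eta^{1-p}\varrho^{p-2}\ell$;
\item[(c)] $|\Delta_{n+j}|\le C\bigl(\ell+e^{-a(k-j)}|\Delta_{n+k}|\bigr)$;
\item[(d)] $|\Delta_{n+k}|\ge e^{S(n-k,n+k)/\kappa}|\Delta_{n-k}|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\Delta_{n+i}|\asymp\ell$ for $|i|\le N$, and in the rest of the window the dynamics is linear. This gives (a) and (c).

Let $w=\Phi_\eps^{-1}z_n$ and $w'=\Phi_\eps^{-1}z_n'$. The number $\zeta(w')-\zeta(w)$ is the $y$-component of $\Delta_{n-N}$. The slope of this vector is at most $e^{-(a+b)(k-N)}\le C\varrho^2$, because $b\ge a$. Hence
$$
|\zeta(w')-\zeta(w)|\le C\varrho^2\ell,\qquad |\xi(w')-\xi(w)|\ge c\ell.
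$$
Note that $\min\{1,\varrho/\eps\}\ge c\varrho/\eta$, while $\varrho^2\le\eta^{p-1}(\varrho/\eta)^{p-1}$ since $p\le3$. So for small $\eta$ Lemma~\ref{twist} gives
$$
|\xi(z_n')-\xi(z_n)|\ge c(\varrho/\eta)^{p-1}\ell.
$$
The $x$-component of $\Delta_{n+k}$ is $e^{a(k-N)}(\xi(z_n')-\xi(z_n))$, so its modulus is at least $c\eta^{1-p}\varrho^{p-2}\ell$. The $y$-component has modulus at most $Ce^{-bk}\ell\le C\varrho\ell$. Thus the slope of $\Delta_{n+k}$ is at most $C\eta^{p-1}\varrho^{3-p}<1$, which proves (b).

Finally, (a), (b), (\ref{param}) and~(\ref{sums}) give
$$
\frac{|\Delta_{n+k}|}{|\Delta_{n-k}|}\ge c\eta^{1-p}e^{(b-(p-2)a)k}\ge c\eta^{1-p}e^{(a_0+b_0)k/\kappa}\ge c'\eta^{1-p}e^{S(n-k,n+k)/\kappa}.
$$
For small $\eta$ we have $c'\eta^{1-p}\ge1$, and (d) follows.
\end{proof}

We fix $\eta$ so small that the lemma and its reversed version hold, and that $C_0\le e^{(\nu^2-\nu)a_0k}$ for every visit. From now on constants may depend on $\eta$ and $\eps$.

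\begin{proof}[Proof of Step 1]
Let $|\Delta_0|\le\eta$ and $D_0>0$. By symmetry we may assume that $hz'-hz$ is horizontal. Let $T$ be the first positive time with $|\Delta_T|>\eta$. For $0\le n<T$ the points $hz_n,hz'_n$ are within $3\omega$ of $z_n$. So (E1) for $g$ shows that $T$ is finite and
$$
D_0\le Ce^{-S(0,T)/\nu}.
$$
The growth of $\Delta_n$ is bounded by (E2) for $F$, with an additional factor $C_0$ at each visit and possibly at time $T$. Since windows are disjoint, the choice of $\eta$ yields
$$
\eta<|\Delta_T|\le Ce^{\nu^2S(0,T)/\alpha_1}|\Delta_0|.
$$
Therefore $D_0\le C|\Delta_0|^{\alpha_1/\nu^3}\le C|\Delta_0|^\alpha$.
\end{proof}

\begin{proof}[Proof of Step 2]
We claim that if $T\ge0$ and $|\Delta_n|\le\eta$ for all $n\le T$, then
\begin{equation}\label{claim}
|\Delta_0|\le Ce^{-\beta_1S(0,T)}.
\end{equation}
Consider only the windows of visits $n\le T$. If one of them contains $T$, let $T'$ be its right end. Otherwise let $T'=T$. It suffices to prove~(\ref{claim}) with $S(0,T')$ in place of $S(0,T)$.

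Call a time $j\le T'$ \emph{free} if it is not interior to a window. Two consecutive free times are either the ends of a window, or differ by one step in which both points move by $F$. If $\Delta_j$ were vertical at a free time, then by (E1) and the reversed Lemma~\ref{passage} it would grow without bound along the earlier free times. So $\Delta_j$ is horizontal at all free times. Now (E1), Lemma~\ref{passage}(d) and $\nu<\kappa$ give
\begin{equation}\label{free}
|\Delta_j|\le Ce^{-S(j,T')/\kappa}\qquad\text{for free }j.
\end{equation}
Since $\beta_1<1/\kappa$, this proves the claim if $0$ is free.

Otherwise $0$ lies in the window of a visit $n$. Put $\Sigma=S(n+k,T')$. By Lemma~\ref{passage}(b) and~(\ref{free}) we have the first of the two bounds
$$
\ell\le C\varrho^{2-p}e^{-\Sigma/\kappa},\qquad \ell\le C\varrho.
$$
Take their geometric mean with weights $\kappa\beta_1$ and $1-\kappa\beta_1$. Using~(\ref{param}), (\ref{sums}) and $\varrho^{\alpha_1}\asymp e^{-a_0k}$, we get
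$$
\ell\le C\varrho^{1-\kappa\beta_1(p-1)}e^{-\beta_1\Sigma}\le C\varrho^{\alpha_1\beta_1}e^{-\beta_1\Sigma}\le Ce^{-\beta_1S(n,T')}.
$$
If $n\ge0$, then $|\Delta_0|\le Ce^{-bn}\ell$ by Lemma~\ref{passage}(a), and the claim follows from $S(0,n)\le bn$. If $n<0$, then Lemma~\ref{passage}(c) gives
$$
|\Delta_0|\le C\ell+Ce^{-a(n+k)-\Sigma/\kappa}.
$$
Both terms are at most $Ce^{-\beta_1S(0,T')}$, the second by~(\ref{sums}). This proves~(\ref{claim}).

Since $h_0^{-1}$ is uniformly continuous and $d(h_1,id)<\eta/3$, there is $\eta_1>0$ such that $D_n\le\eta_1$ implies $|\Delta_n|\le\eta$. If $hz=hz'$, then~(\ref{claim}) holds for all $T$, which is impossible for $z\ne z'$. Hence $h$ is a homeomorphism.

Let $hz$ and $hz'$ be close points of a local unstable leaf of $g$, so that $D_n\le\eta_1$ for $n\le0$. By~(\ref{claim}) there is a first time $T+1$ with $D_{T+1}>\eta_1$. By (E2) for $g$ we have $\eta_1\le Ce^{\nu S(0,T)}D_0$, and so~(\ref{claim}) gives
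$$
|\Delta_0|\le CD_0^{\beta_1/\nu}\le CD_0^\beta.
$$
By symmetry $h^{-1}$ is also $\beta$-H\"older along the stable leaves of $g$. These two foliations are uniformly transverse, so $h^{-1}$ is $\beta$-H\"older.
\end{proof}

\section{A positive result in dimension two}

This section proves Theorem~\ref{positive}; the notation of Sections 2 and 3 is no longer in force. Suppose that $f$ is not Anosov. We will find a point at which the stable and unstable sets are very close to two tangent parabolas. Such parabolas can be pulled apart by an arbitrarily small translation, while the invariant manifolds of $g$ cross each other.

We use the flat metric on $\T$. Choose $\nu>1$ so that $\theta=\alpha\beta/\nu^2$ satisfies $q\theta>1$. If $q>2$, we also arrange that $\theta<1/2$. In any case $\theta>1/3$.

Let $\chi=-\log\|Dg|_{E^s}\|$, computed in an adapted metric, so that $\chi>0$. Take a smooth function $\psi$ with $\chi/\nu<\psi<\chi$ and put
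$$
S_n(z)=\sum_{i=0}^{n-1}\psi(hf^iz),\qquad M_n(z)=e^{-\nu^2S_n(z)/\alpha}.
$$
If $hz'$ is close to $hz$ on its local stable leaf, then $d(g^nhz,g^nhz')\le Ce^{-S_n(z)}d(hz,hz')$. Consequently
\begin{equation}\label{apriori}
d(f^nz,f^nz')\le C\,d(hz,hz')^\beta M_n(z)^\theta,\qquad n\ge0.
\end{equation}

We need two results on cocycles.

\begin{itemize}
\item[(C1)] (\cite[Theorem 1.3]{K}.) Let $\mathcal A$ be a H\"older $GL(m,\mathbb R)$ cocycle over an Anosov diffeomorphism. Suppose that all eigenvalues of its return matrices at periodic points have modulus at least $1$. Then for each $\delta>0$ there is $C$ such that $\|\mathcal A(z,n)^{-1}\|\le Ce^{\delta n}$ for all $z$ and $n\ge0$.
\item[(C2)] (See \cite[Theorem 1.2]{DFLY}.) Let $\mathcal A$ be a continuous $2\times2$ cocycle with $|\det\mathcal A|=1$ over a homeomorphism of a compact metric space. Suppose that no nonzero vector has a bounded two-sided orbit. Then $\mathcal A$ has two continuous invariant line fields, one uniformly contracted and the other uniformly expanded.
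\end{itemize}

\begin{lemma}\label{growth}
The periodic points of $f$ are saddles whose Lyapunov exponents are bounded away from zero. For all $z$ and $n\ge0$,
$$
\|(Df^n_z)^{-1}\|\le C/M_n(z),\qquad |\det Df^n_z|\ge cM_n(z).
$$
\end{lemma}

\begin{proof}
Let $f^nz=z$. Let $\mu_1\le\mu_2$ and $\Lambda_1<1<\Lambda_2$ be the moduli of the eigenvalues of $Df^n_z$ and of $Dg^n_{hz}$. Take $z'\ne z$ with $hz'$ on the stable leaf of $hz$. Then $f^{jn}z'\to z$ and
$$
\mu_1\le\liminf_{j\to\infty}d(f^{jn}z',z)^{1/j}\le\Lambda_1^\beta.
$$
Similarly $\mu_2\ge\Lambda_2^\beta$, and the first claim follows.

Points on the stable manifold of the saddle $z$ approach it at rate $\mu_1$. Since $h$ is $\alpha$-H\"older, $\Lambda_1\le\mu_1^\alpha$. Hence $\mu_1\mu_2\ge\mu_1\ge e^{-\nu S_n(z)/\alpha}$. We can therefore apply (C1) to $e^{\nu\psi\circ h/\alpha}Df$ and to $e^{\nu\psi\circ h/\alpha}\det Df$, which $h$ carries to H\"older cocycles over $g$. For small $\delta$ we have $e^{\delta n}\le e^{(\nu^2-\nu)S_n/\alpha}$, and both estimates follow.
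\end{proof}

\begin{lemma}\label{critical}
There are a point $x$ and a unit vector $v$ such that
\begin{equation}\label{crit}
|Df^n_xv|^2\le C|\det Df^n_x|\qquad\text{for all }n\in\mathbb Z.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise (C2), applied to $|\det Df|^{-1/2}Df$, gives a continuous $Df$-invariant splitting $E\oplus E'$. At periodic points $E$ and $E'$ are the stable and unstable eigenlines. By Lemma~\ref{growth} the periodic averages of $\log\|Df|_E\|$ are at most $-c<0$. By the closing lemma for $g$, the same holds for its integrals over all ergodic measures. So $E$ is uniformly contracted. Likewise $E'$ is uniformly expanded, and $f$ is Anosov, contrary to our assumption.
\end{proof}

Fix such $x$ and $v$, and a unit vector $e\perp v$. Near $x$ consider the parabolas
$$
\Pi_K=\{x+tv+Kt^2e\},\qquad K\in\mathbb R.
$$
Take a $C^1$ chart $(\xi,\zeta)$ centered at $hx$ in which the local stable and unstable manifolds of $hx$ are $\{\xi=0\}$ and $\{\zeta=0\}$. Let $H$ denote $h$ read in this chart.

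\begin{prop}\label{parabola}
For every sufficiently small $\rho>0$ there is a path in some $\Pi_K$ whose $H$-image lies in $\{|\xi|<\rho\}$ and joins $\{\zeta<-\rho\}$ to $\{\zeta>\rho\}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{positive}]
The hypotheses and~(\ref{crit}) are unchanged when $f$ and $g$ are replaced by their inverses. So, besides the path $\Gamma\subset\Pi_K$ of the proposition, there is a path $\Gamma'\subset\Pi_{K'}$ with the same properties for $\xi$ and $\zeta$ exchanged. Choose $\tau\ne0$ with $\tau(K-K')\ge0$. Then $\Gamma+\tau e$ is disjoint from $\Gamma'$. If $\tau$ is small, $H(\Gamma+\tau e)$ still crosses the square $[-\rho,\rho]^2$ from bottom to top, while $H(\Gamma')$ crosses it from left to right. These two paths meet, which contradicts the injectivity of $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{parabola}]
For $n\ge0$ put
\begin{gather*}
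x_n=f^nx,\qquad A_n=Df_{x_n},\qquad v_n=Df^n_xv,\qquad e_n=Df^n_xe,\\
J_n=|\det Df^n_x|,\qquad M_n=M_n(x).
\end{gather*}
The ratios $M_{n+1}/M_n$ lie in a compact subset of $(0,1)$, so powers of $M_n$ are summed like geometric series. A $2\times2$ matrix satisfies $\|A\|=|\det A|\,\|A^{-1}\|$. Thus Lemmas~\ref{growth} and~\ref{critical} give
\begin{equation}\label{basic}
|v_n|\le CJ_n^{1/2},\qquad |e_n|\le C\frac{J_n}{M_n},\qquad \frac{J_j}{J_n}\ge c\,\frac{M_j}{M_n}\quad(j\ge n).
\end{equation}
In particular $J_n\ge cM_n$. Define linear functionals $\pi_n'$ and $\pi_n$ by $w=\pi_n'(w)v_{n+1}+\pi_n(w)e_{n+1}$. By Cramer's rule,
\begin{equation}\label{proj}
\|\pi'_n\|\le CM_n^{-1},\qquad \|\pi_n\|\le CJ_n^{-1/2}\le CM_n^{-1/2}.
\end{equation}
Taylor's formula reads
$$
f(x_n+u)=x_{n+1}+A_nu+N_n(u),\qquad |N_n(u)-Q_n(u)|\le C|u|^q,
$$
where the $Q_n$ are uniformly bounded homogeneous quadratic maps, and $Q_n=0$ if $q\le2$.

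When $q>2$ we will use the operator
$$
(\mathcal Gw)_n=\Bigl(\sum_{0\le j<n}\pi_j'(w_j)\Bigr)v_n-\Bigl(\sum_{j\ge n}\pi_j(w_j)\Bigr)e_n
$$
on sequences of vectors. It satisfies $(\mathcal Gw)_{n+1}=A_n(\mathcal Gw)_n+w_n$. Recall that in this case $1/3<\theta<1/2$. If $|w_j|\le M_j^{2\theta}$ for all $j$, then by~(\ref{basic}) and~(\ref{proj})
\begin{equation}\label{green}
\begin{split}
|(\mathcal Gw)_n|&\le CJ_n^{1/2}\sum_{j<n}M_j^{2\theta-1}+C\frac{J_n}{M_n}\Bigl(\frac{M_n}{J_n}\Bigr)^{1/2}\sum_{j\ge n}M_j^{2\theta-1/2}\\
&\le CJ_n^{1/2}M_n^{2\theta-1}.
\end{split}
\end{equation}

\medskip

{\bfseries Case A: $\inf_nJ_n^{-1/2}M_n^\theta=0$.} This always happens if $q\le2$, since then $\theta>1/2$. Put $\eps=\rho^{1/\alpha}$ and consider the arc $W=H^{-1}(\{0\}\times[-2\rho,2\rho])$. We will find $K$, depending on $\eps$, such that
\begin{equation}\label{close}
|b-Kt^2|\le C\eps^{q\theta}\qquad\text{whenever }z=x+tv+be\in W,
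\end{equation}
with $C$ independent of $\eps$. This is enough. Indeed, projecting $W$ to $\Pi_K$ along $e$ then moves its $H$-image by at most $C\rho^{q\theta}=o(\rho)$.

Let $z\in W$ and $u_n=f^nz-x_n$. By~(\ref{apriori}),
$$
|u_n|\le U_n:=C_1(\eps M_n)^\theta.
$$
The $e_n$-coordinate of $u_n$ in the basis $(v_n,e_n)$ has modulus at most $CJ_n^{-1/2}U_n$, so it tends to zero along a subsequence. From time $n$ to time $n+1$ it changes by $\pi_n(N_n(u_n))$. These increments are summable by~(\ref{proj}), and hence
\begin{equation}\label{bsum}
b=-\sum_{n\ge0}\pi_n(N_n(u_n))=-\sum_{n\ge0}\pi_n(Q_n(u_n))+O(\eps^{q\theta}).
\end{equation}
The last step uses $\sum M_n^{q\theta-1/2}<\infty$. For $q\le2$ this is~(\ref{close}) with $K=0$.

Let $q>2$. The first equality in~(\ref{bsum}) shows that $u_n=tv_n+(\mathcal Gw)_n$ with $w_j=N_j(u_j)$, since both sides solve the same recursion with the same initial value. By~(\ref{green}),
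$$
|u_n-tv_n|\le R_n:=C_2\eps^{2\theta}J_n^{1/2}M_n^{2\theta-1}.
$$
We replace $u_n$ by $tv_n$ only at the times in
$$
I=\{n\ge0: R_n\le U_n\}.
$$
This set does not depend on $z$. It is finite because $R_n/U_n\ge c\eps^\theta M_n^{\theta-1/2}\to\infty$. For $n\in I$ we have $|tv_n|\le2U_n$, so
$$
|Q_n(u_n)-t^2Q_n(v_n)|\le CU_nR_n.
$$
For $n\notin I$ the whole term obeys the same bound: $|Q_n(u_n)|\le CU_n^2\le CU_nR_n$. Put $K=-\sum_{n\in I}\pi_n(Q_n(v_n))$. Then~(\ref{bsum}) gives
$$
|b-Kt^2|\le C\eps^{q\theta}+C\sum_{n\ge0}J_n^{-1/2}U_nR_n\le C\eps^{q\theta}+C\eps^{3\theta}\sum_{n\ge0}M_n^{3\theta-1}.
$$
The series converges because $3\theta>1$, and~(\ref{close}) follows.

\medskip

{\bfseries Case B: $J_n^{1/2}\le CM_n^\theta$ for all $n\ge0$.} Now $q>2$, and $|v_n|\le CM_n^\theta$ by~(\ref{basic}). Let $(y_n)$ be the image of the sequence $(Q_n(v_n))$ under $\mathcal G$. Then $y_0=Ke$ for some $K$, and $|y_n|\le CM_n^{3\theta-1}\le C$ by~(\ref{green}). For small $t$ the points $\gamma_n(t)=x_n+tv_n+t^2y_n$ therefore satisfy
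$$
d(\gamma_n(t),x_n)\le C|t|,\qquad d\bigl(f(\gamma_n(t)),\gamma_{n+1}(t)\bigr)\le C|t|^q.
$$
Their $h$-images form a forward $C|t|^{q\alpha}$-pseudo-orbit of $g$. By Lipschitz shadowing it lies within $C'|t|^{q\alpha}$ of a true orbit. That orbit stays close to the forward orbit of $hx$, so it starts on the local stable manifold of $hx$. Writing $H(\gamma_0(t))=(\xi(t),\zeta(t))$, we obtain
$$
|\xi(t)|\le C|t|^{q\alpha}.
$$
On the other hand, since $h^{-1}$ is $\beta$-H\"older,
$$
|\xi(t)-\xi(t')|+|\zeta(t)-\zeta(t')|\ge c|t-t'|^{1/\beta}.
$$

Recall that $q\alpha>1/\beta$. Taking $t'=0$, we see that $|\xi(t)|<|\zeta(t)|/3$ for small $t\ne0$. So $\zeta$ has a constant sign on each side of $0$. If the two signs agreed, there would be arbitrarily small $t'<0<t$ with $\zeta(t)=\zeta(t')$. This would give $c(t-t')^{1/\beta}\le C(t-t')^{q\alpha}$, which is false. Hence the signs are opposite. For small $\rho$, follow $\gamma_0$ from $t=0$ in both directions until $|\zeta|$ first reaches $2\rho$. This is the required path in $\Pi_K$.
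\end{proof}

\section{Optimal exponents for tangencies of periodic points}

We finish with the proof of Theorem~\ref{curve}. The periodic points of $f$ are saddles by the first paragraph of the proof of Lemma~\ref{growth}, which applies to any $\alpha$ and $\beta$. Passing to an iterate, we may assume that $W^s(P)$ and $W^u(Q)$ have a common unit tangent vector $v$ at a point $x$, where $P$ and $Q$ are fixed. We define $e$, $x_n$, $A_n$, $v_n$, $e_n$, $J_n$ and $\pi_n$ as in Section 4.

The invariant foliations of a $C^2$ Anosov diffeomorphism of $\T$ are $C^1$, see~\cite{HP}. So we can read $h$ near $x$ as a map $H=(\xi,\zeta)$ into a $C^1$ chart in which the local stable and unstable leaves of $g$ are the level sets of the two coordinates.

\begin{lemma}\label{flat}
Let $\ell$ be small and let $z,z'$ be within $2\ell$ of $x$. If $\xi(z)=\xi(z')$ or $\zeta(z)=\zeta(z')$, then
$$
|\langle z'-z,e\rangle|\le C\ell^{r-1}|Hz'-Hz|^\beta.
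$$
\end{lemma}

\begin{proof}
By time reversal we may assume that $hz$ and $hz'$ share a local stable leaf. Let $\lambda>1$ be the modulus of the unstable eigenvalue at $P$. The points $x_n$ and the lines $\mathbb Rv_n$ converge exponentially to $P$ and its stable eigenline. Since $Df$ is H\"older, it follows that $\|\pi_n\|=|v_{n+1}|/J_{n+1}\le C\lambda^{-n}$.

We also have $d_n:=d(f^nz,x_n)\le C\lambda^n\ell$, and the same for $z'$. To see this, use a norm in which $\|Df_P\|=\lambda$. Then
$$
d_{n+1}\le\lambda\bigl(1+Cd(x_n,P)^{r-1}+Cd_n^{r-1}\bigr)d_n.
$$
While $\lambda^n\ell$ is below a small constant, induction gives the bound, because the corrections sum geometrically. After that the bound is trivial.

Hence $\Delta_n=f^nz'-f^nz$ satisfies $|\Delta_{n+1}-A_n\Delta_n|\le C(\lambda^n\ell)^{r-1}|\Delta_n|$. The H\"older property of $h^{-1}$ gives $\sum_{n\ge0}|\Delta_n|\le C|Hz'-Hz|^\beta$. The $e_n$-coordinate of $\Delta_n$ tends to zero, so summing its increments and using $r\le2$ we get
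$$
|\langle\Delta_0,e\rangle|\le C\sum_{n\ge0}\lambda^{-n}(\lambda^n\ell)^{r-1}|\Delta_n|\le C\ell^{r-1}|Hz'-Hz|^\beta.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
Suppose that $\sigma=\beta(\alpha+r-1)-1>0$. Fix an integer $m\ge1$ with $\eta=(r-1)/m<\sigma$. Let $K$ be a large integer and $\ell=K^{-1/\eta}$. Constants below do not depend on $K$. Starting from $I_0=[x,x+\ell e]$, we construct segments $I_0\supset\dots\supset I_m$ with
$$
|I_j|=2^{-j}\ell^{1+j\eta},\qquad \diam H(I_j)\le C\ell^{\alpha+j\eta}.
$$
For $j=0$ this holds because $h$ is $\alpha$-H\"older.

Given $I_j$ with $j<m$, cut it into $2K$ equal pieces and keep every second one. Points of different kept pieces are at least $2^{-j-1}\ell^{1+(j+1)\eta}$ apart. If two such points had the same $\xi$ or the same $\zeta$, then by Lemma~\ref{flat} their distance would be at most $C\ell^{r-1+\beta(\alpha+j\eta)}$. This is impossible for large $K$, because the second exponent exceeds the first by
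$$
(1-\beta)(r-1-j\eta)+\sigma-\eta>0.
$$
So the $\xi$-ranges of the $K$ kept pieces are disjoint intervals, and so are their $\zeta$-ranges. One of the pieces therefore has an $H$-image of diameter at most $2K^{-1}\diam H(I_j)$. We take it as $I_{j+1}$.

Let $z,z'$ be the ends of $I_m$, so that $|z'-z|=2^{-m}\ell^r$ and $|Hz'-Hz|^\beta\le C\ell^{1+\sigma}$. Define $z''$ by $Hz''=(\xi(z),\zeta(z'))$. Then $d(z'',z)\le C\ell^{1+\sigma}\le\ell$, so Lemma~\ref{flat} applies to the pairs $z,z''$ and $z'',z'$. It gives $2^{-m}\ell^r\le C\ell^{r+\sigma}$, which fails for large $K$.
\end{proof}

\end{document}
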